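# A short proof of the Cordero-Erausquin–Maurey inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero-Erausquin and Maurey used stochastic control to extend the Prékopa–Leindler inequality to two families of functions linked by a contraction between $L^2$ spaces. We give a short deterministic proof of their theorem in full generality. Gaussian averaging $P$ and quadratic infimal convolution $Q$ both preserve the hypothesis, and the operator $\varphi\mapsto-\log P(e^{-\varphi})$ lies between $PQ$ and $QP$. The theorem then follows from the identity $(QP)^NQ=Q(PQ)^N$. As a complement, we remove the lower semicontinuity assumption, as the authors expected to be possible.

## 1. The theorem

Let $(\Omega_i,\Sigma_i,\mu_i)$, $i=1,2$, be finite measure spaces with $\mu_1(\Omega_1)=\mu_2(\Omega_2)$, and let $H_i=L^2(\mu_i;\mathbb R^n)$. Let $A:H_1\to H_2$ be linear, with
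$$\|A\|\le 1,\qquad Ay=y\ \text{ for every constant function } y\in\mathbb R^n .$$

A *family* on $\Omega_i$ is a $\Sigma_i\otimes\mathcal B(\mathbb R^n)$-measurable function $(s,x)\mapsto f_s(x)\in[0,\infty]$. For families $f$ on $\Omega_1$ and $g$ on $\Omega_2$, write $g\preceq f$ if
$$\int g_t\big(A\alpha(t)\big)\,d\mu_2(t)\le\int f_s\big(\alpha(s)\big)\,d\mu_1(s)\qquad\text{for every }\alpha\in H_1. \tag{1}$$
For $\varepsilon\ge0$ put
$$\Lambda_\varepsilon(\varphi)=-\log\int_{\mathbb R^n}e^{-\varphi(x)-\varepsilon|x|^2}\,dx .$$
A function is *semi-integrable* if its positive part or its negative part is integrable.

**Theorem 1** (Cordero-Erausquin and Maurey [CM, Theorem 1.3]). *Let $g\preceq f$, with every $g_t$ lower semicontinuous. Assume that $s\mapsto\Lambda_0(f_s)$ and $t\mapsto\Lambda_0(g_t)$ are semi-integrable, and that $\int\Lambda_{\varepsilon_0}(f_s)^+\,d\mu_1<\infty$ for some $\varepsilon_0>0$. Then*
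$$\int\Lambda_0(g_t)\,d\mu_2(t)\le\int\Lambda_0(f_s)\,d\mu_1(s). \tag{2}$$

In [CM], $\Omega_1$ is also assumed to be Polish. We do not need this.

### Previous proofs

To my knowledge, the only proof in this generality is the original one. It rests on Borell's stochastic representation formula [Bo] (see also [BD]), which is proved with Itô's formula and a stochastic differential equation. An exponential martingale estimate extends the formula to unbounded functions. A stability estimate for the differential equation gives drifts that depend measurably on $s$. Finally, infimal convolution and measurable selection remove the continuity assumptions.

Other proofs are known in special cases.

- For finite $\Omega_1,\Omega_2$, the theorem is a geometric case of the forward-reverse Brascamp–Lieb inequality. Liu, Courtade, Cuff and Verdú [LCCV] proved that inequality by entropic duality and a doubling argument. Courtade and Liu [CL] gave a stochastic proof following Lehec [Le]. Zhang [Z] proved the geometric case by showing that the heat flow preserves the hypothesis, as Barthe and Huet [BH] had done for the Brascamp–Lieb and Barthe inequalities.
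- For the four-function case $A(x,y)=(\lambda x+(1-\lambda)y,\,(1-\lambda)x+\lambda y)$, Halikias, Klartag and Slomka [HKS] gave a proof by discretization. Madiman, Melbourne and Roberto [MMR] gave one by optimal transport.

### What is new

Section 2 is a complete proof of Theorem 1. It uses no stochastic process, partial differential equation, multidimensional transport map or error estimate. Apart from basic real analysis, it quotes only the textbook measurable selection theorem, which is unnecessary when the $\Omega_i$ are finite.

The ingredients are known, and we prove them all. The left inequality of Lemma 3 is Talagrand's Gaussian transport inequality [T] in the dual form of Bobkov and Götze [BG], and we follow Talagrand's proof. The right inequality is Jensen's inequality after a translation. Both observations in Lemma 4 appear in [CM], where they serve only to regularize the functions.

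The new point is that these facts already imply the theorem, through the single line (6). Alternating the two operators is the Lie–Trotter splitting of the viscous Hamilton–Jacobi equation behind Borell's method. The two possible orders bound the exact solution from opposite sides, so no convergence theorem for the splitting is needed.

Sections 3 and 4 are complements and are not used for Theorem 1. Section 3 proves the following statement, which was left open in [CM, Remark 1.5].

**Theorem 2.** *Theorem 1 holds without the lower semicontinuity assumption.*

Section 4 recovers the two variants of Theorem 1 given in [CM].

## 2. Proof of Theorem 1

Let $\gamma_h$ be the centered Gaussian measure with covariance $hI$, and let $\gamma=\gamma_1$. For $h>0$ and Borel $\varphi:\mathbb R^n\to[0,\infty]$, define
$$P_h\varphi(x)=\int\varphi(x+y)\,d\gamma_h(y),\qquad Q_h\varphi(x)=\inf_{u\in\mathbb R^n}\Big[\varphi(x+u)+\frac{|u|^2}{2h}\Big],\qquad T_h\varphi=-\log P_h(e^{-\varphi}).$$
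The function $Q_h\varphi(x)-|x|^2/2h$ is an infimum of affine functions of $x$, hence concave. So $Q_h\varphi$ is finite and continuous, unless $\varphi\equiv\infty$, in which case $Q_h\varphi\equiv\infty$.

All three operators therefore act on nonnegative Borel functions. They preserve the pointwise order. Also $Q_h\varphi\le\varphi$ and $T_hT_k=T_{h+k}$.

**Lemma 3.** $\ P_hQ_h\varphi\le T_h\varphi\le Q_hP_h\varphi$.

*Proof.* Replacing $\varphi$ by $\varphi(x+\sqrt h\,\cdot)$, we may take $h=1$ and evaluate at $0$. Put $c=T_1\varphi(0)=-\log\int e^{-\varphi}d\gamma$.

*Right inequality.* For every $u\in\mathbb R^n$, a translation and Jensen's inequality give
$$e^{-c}=\int e^{-\varphi(u+y)-u\cdot y-|u|^2/2}\,d\gamma(y)\ \ge\ e^{-P_1\varphi(u)-|u|^2/2}.$$
Hence $c\le Q_1P_1\varphi(0)$.

*Left inequality.* It suffices to show, for nonnegative Borel $\psi$ and $\varphi$, that
$$\psi(x)\le\varphi(y)+\tfrac12|x-y|^2\ \text{ for all }x,y\quad\Longrightarrow\quad\int\psi\,d\gamma\le c, \tag{3}$$
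and then to take $\psi=Q_1\varphi$. We may assume $c<\infty$.

First let $n=1$. Let $F$ and $G$ be the distribution functions of the probability measures $\nu=e^{c-\varphi}\gamma$ and $\gamma$. The increasing map
$$S(x)=\min\{r:F(r)\ge G(x)\}$$
sends $\gamma$ to $\nu$ and satisfies $F\circ S=G$. Since $\nu\le e^c\gamma$, we have $S\in L^2(\gamma)$, and preimages under $S$ of null sets are null. The chain rule therefore applies almost everywhere and gives
$$S'\,e^{c-\varphi(S)-S^2/2}=e^{-x^2/2}.$$
Taking logarithms and using $\log S'\le S'-1$, we get
$$\varphi(S)+\tfrac12(S-x)^2=c+\log S'+x^2-xS\ \le\ c+(x^2-1)+(S'-xS).$$
Let $p$ be the density of $\gamma$. Monotonicity of $S$ and integration by parts give $\int S'\,d\gamma\le\int p\,dS=\int xS\,d\gamma$. Hence
$$\int\Big[\varphi(S(x))+\tfrac12(S(x)-x)^2\Big]d\gamma(x)\le c. \tag{4}$$
Taking $y=S(x)$ proves (3) for $n=1$.

For $n>1$ and $x',y'\in\mathbb R^{n-1}$, integrate out the last coordinate:
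$$\bar\psi(x')=\int\psi(x',r)\,d\gamma(r),\qquad \bar\varphi(y')=-\log\int e^{-\varphi(y',r)}\,d\gamma(r).$$
The case $n=1$, applied to $\psi(x',\cdot)$ and $\varphi(y',\cdot)+\frac12|x'-y'|^2$, gives $\bar\psi(x')\le\bar\varphi(y')+\frac12|x'-y'|^2$. Now (3) follows by induction on $n$. ∎

We let the operators act on families in the variable $x$. Completing $\mu_1$ and $\mu_2$ changes neither (1) nor (2), so we assume that they are complete. We can then use the measurable projection and selection theorem [CV, Theorems III.22 and III.23]:

> If $(\Omega,\Sigma,\mu)$ is a complete finite measure space and $C\in\Sigma\otimes\mathcal B(\mathbb R^n)$, then the projection of $C$ to $\Omega$ belongs to $\Sigma$. On this projection there is a measurable map $u$ with $(s,u(s))\in C$.

By Tonelli's theorem, $P_h$ and $T_h$ send families to families. So does $Q_h$. Indeed, each set $\{s:Q_hf_s(x)<r\}$ is such a projection. Thus $Q_hf_s(x)\in[0,\infty]$ is measurable in $s$ and continuous in $x$, hence jointly measurable.

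**Lemma 4.** *If $g\preceq f$, then $P_hg\preceq P_hf$ and $Q_hg\preceq Q_hf$.*

*Proof.* Fix $\alpha\in H_1$. For $P_h$, apply (1) to $\alpha+y$, use $A(\alpha+y)=A\alpha+y$, and integrate against $d\gamma_h(y)$.

For $Q_h$, we may assume $\int Q_hf_s(\alpha(s))\,d\mu_1<\infty$. Given $\delta>0$, select a measurable $u$ with
$$f_s\big(\alpha(s)+u(s)\big)+\frac{|u(s)|^2}{2h}\le Q_hf_s(\alpha(s))+\delta .$$
Then $u\in H_1$, because $f\ge0$. By (1) and $\|A\|\le1$,
$$\begin{aligned}\int Q_hg_t(A\alpha)\,d\mu_2&\le\int g_t(A\alpha+Au)\,d\mu_2+\frac{\|Au\|^2}{2h}\\ &\le\int f_s(\alpha+u)\,d\mu_1+\frac{\|u\|^2}{2h}\le\int Q_hf_s(\alpha)\,d\mu_1+\delta\mu_1(\Omega_1).\end{aligned}$$
Let $\delta\to0$. ∎

**Proof of Theorem 1.** Fix $\tau>0$ and an integer $N\ge1$, and put $h=\tau/N$. Since the operators preserve order and $T_h^N=T_\tau$, iterating Lemma 3 gives
$$(P_hQ_h)^N\le T_\tau\le(Q_hP_h)^N. \tag{5}$$
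By (5) and Lemma 4,
$$\boxed{\;T_\tau Q_hg\ \le\ (Q_hP_h)^NQ_hg\ \preceq\ (Q_hP_h)^NQ_hf\ =\ Q_h(P_hQ_h)^Nf\ \le\ T_\tau f.\;} \tag{6}$$
Thus $T_\tau Q_hg\preceq T_\tau f$. It remains to take two monotone limits.

First let $N\to\infty$. For every $r>0$,
$$g_t(x)\ge Q_hg_t(x)\ge\min\Big\{\inf_{|u|\le r}g_t(x+u),\ \frac{r^2}{2h}\Big\},$$
so lower semicontinuity gives $Q_hg_t\uparrow g_t$. By dominated convergence, $T_\tau Q_hg_t\uparrow T_\tau g_t$. By monotone convergence, $T_\tau g\preceq T_\tau f$. At $\alpha=0$ this says
$$\int T_\tau g_t(0)\,d\mu_2\le\int T_\tau f_s(0)\,d\mu_1. \tag{7}$$

With $\varepsilon=1/(2\tau)$, we have $T_\tau\varphi(0)=\Lambda_\varepsilon(\varphi)+\frac n2\log(2\pi\tau)$. The constants cancel in (7) because the two masses are equal. Hence, for every $\varepsilon>0$,
$$\int\Lambda_0(g_t)\,d\mu_2\le\int\Lambda_\varepsilon(g_t)\,d\mu_2\le\int\Lambda_\varepsilon(f_s)\,d\mu_1 .$$
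As $\varepsilon\downarrow0$, the functions $\Lambda_\varepsilon(f_s)$ decrease to $\Lambda_0(f_s)$. For $\varepsilon\le\varepsilon_0$ they lie below the integrable function $\Lambda_{\varepsilon_0}(f_s)^+$. Monotone convergence gives (2). ∎

## 3. Complement: removing lower semicontinuity

Semicontinuity was used only to remove the one extra $Q_h$ acting on $g$ in (6). With infinitely many steps of geometrically decreasing size, there is no extra step to remove. To make this precise, we need a version of Lemma 3 for sequences.

Let $Z=(Z_1,Z_2,\dots)$ be independent standard Gaussian vectors in $\mathbb R^n$. A sequence $u=(u_k)$ of random vectors is *adapted* if each $u_k$ is a measurable function of $Z_1,\dots,Z_k$. It is *predictable* if each $u_k$ is a measurable function of $Z_1,\dots,Z_{k-1}$. For measurable $\Phi:(\mathbb R^n)^{\mathbb N}\to[0,\infty]$, put
$$c(\Phi)=-\log\mathbb E\,e^{-\Phi(Z)},\qquad J(\Phi,u)=\mathbb E\Big[\Phi(Z+u)+\tfrac12\sum_k|u_k|^2\Big].$$

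**Lemma 5.**

(a) *There is an adapted $u$ with $J(\Phi,u)\le c(\Phi)$. If $\Phi$ depends jointly measurably on a parameter, then $u$ can be chosen to do so too.*

(b) *Every predictable $v$ satisfies $c(\Phi)\le J(\Phi,v)$.*

Part (a) is Talagrand's argument [T] with the Knothe–Rosenblatt map. Part (b) is the discrete-time form of the easy half of the Boué–Dupuis formula [BD].

*Proof.* (a) Listing the scalar coordinates in order, we may assume $n=1$. If $c=c(\Phi)$ is infinite, take $u=0$. Otherwise set
$$\Phi_k(y)=\Phi_k(y_1,\dots,y_k)=-\log\mathbb E\,e^{-\Phi(y_1,\dots,y_k,Z_{k+1},Z_{k+2},\dots)},\qquad \Phi_0=c.$$
Define recursively $Y_k=S(Z_k)$, where $S$ is the map in (4) for $\varphi=\Phi_k(Y_1,\dots,Y_{k-1},\cdot)$. The constant in (4) for this $\varphi$ is $\Phi_{k-1}(Y)$. If that constant is infinite, take $S$ to be the identity.

The sequence $u=Y-Z$ is adapted. It is jointly measurable in any parameter, because $S(x)\le r$ is equivalent to $G(x)\le F(r)$, and $F(r)$ is a quotient of integrals of jointly measurable functions.

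By induction, $(Y_1,\dots,Y_k)$ has density $e^{c-\Phi_k}$ with respect to $\gamma^{\otimes k}$. So $Y$ has density $e^{c-\Phi}$ with respect to the law of $Z$. Applying (4) conditionally at each step gives
$$\mathbb E\Big[\Phi_k(Y)+\tfrac12\sum_{j\le k}|u_j|^2\Big]\le c\qquad\text{for all }k.$$
By martingale convergence, $e^{-\Phi_k(Z)}\to e^{-\Phi(Z)}$ almost surely. By absolute continuity, $\Phi_k(Y)\to\Phi(Y)$ almost surely. Fatou's lemma gives (a).

(b) We may assume $\mathbb E\sum|v_k|^2<\infty$. Suppose first that $\Phi$ is bounded and depends only on $z_1,\dots,z_N$. By predictability, $z\mapsto z+v(z)$ preserves Lebesgue measure on $(\mathbb R^n)^N$: integrate in $z_N$, then in $z_{N-1}$, and so on. Hence
$$\mathbb E\,e^{-\Phi(Z)}=\mathbb E\exp\Big(-\Phi(Z+v)-\sum_{k\le N}\big(Z_k\cdot v_k+\tfrac12|v_k|^2\big)\Big).$$
Since $\mathbb E[Z_k\cdot v_k]=0$, Jensen's inequality gives (b) for such $\Phi$.

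Any bounded $\Phi$ is a limit of such functions, with the same bounds, in $L^1$ of the sum of the laws of $Z$ and $Z+v$. So (b) holds for bounded $\Phi$. For general $\Phi$, apply it to $\min(\Phi,M)$ and let $M\to\infty$. ∎

**Proof of Theorem 2.** The passage from (7) to (2) did not use semicontinuity, so it suffices to prove (7). We may assume that its right side, which we call $I$, is finite.

Fix $q\in(0,1)$ and put $a_k=\sqrt{\tau(1-q^2)}\,q^{k-1}$. Let $W(z)=\sum_ka_kz_k$ when this series converges absolutely, and $W(z)=0$ otherwise. Since $\sum a_k^2=\tau$, the vector $W(Z)$ has law $\gamma_\tau$. Thus $c(\varphi\circ W)=T_\tau\varphi(0)$.

Apply Lemma 5(a) to $f_s\circ W$ and integrate in $s$. We obtain adapted sequences $u(s)$ with
$$\mathbb E\Big[\int f_s\big(W(Z+u(s))\big)\,d\mu_1+\tfrac12\sum_k\|u_k\|_{H_1}^2\Big]\le I. \tag{8}$$
As in [CM], we apply $A$ to the drift, but now we also delay it by one step:
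$$v_1=0,\qquad v_{k+1}=q^{-1}Au_k .$$
The identifications $L^2(\gamma^{\otimes k};H_i)=L^2(\gamma^{\otimes k}\otimes\mu_i;\mathbb R^n)$ let us take $v_{k+1}$ jointly measurable in $(Z_1,\dots,Z_k,t)$. Then $v(t)$ is predictable for each $t$.

Almost surely, $\sum a_k|Z_k|<\infty$ and $\sum\|u_k\|^2<\infty$. On this event, $\sum a_ku_k$ and $\sum a_kv_k$ converge absolutely, both in norm and almost everywhere, by Cauchy–Schwarz. So $\alpha=W(Z+u)$ belongs to $H_1$, and
$$A\alpha=W(Z)+\sum_ka_kAu_k=W(Z)+\sum_ka_{k+1}v_{k+1}=W(Z+v).$$
Apply Lemma 5(b) to $g_t\circ W$ and integrate in $t$. Using (1), $\|A\|\le1$, $f\ge0$ and (8), we get
$$\int T_\tau g_t(0)\,d\mu_2\le\mathbb E\Big[\int g_t(A\alpha)\,d\mu_2+\frac1{2q^2}\sum_k\|Au_k\|^2\Big]\le q^{-2}I .$$
Letting $q\uparrow1$ proves (7). ∎

## 4. Complement: the two variants in [CM]

**Different dimensions.** Let the $f_s$ be defined on $\mathbb R^m$ and the $g_t$ on $\mathbb R^n$. Let $A:L^2(\mu_1;\mathbb R^m)\to L^2(\mu_2;\mathbb R^n)$ be a contraction. Replace the equality of masses by $m\,\mu_1(\Omega_1)=n\,\mu_2(\Omega_2)$, and replace the condition on constants by
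$$A(s\mapsto U_sy)=(t\mapsto V_ty)\qquad\text{for all }y\in\mathbb R^\ell .$$
Here $U_s:\mathbb R^\ell\to\mathbb R^m$ and $V_t:\mathbb R^\ell\to\mathbb R^n$ are linear, depend measurably on $s$ and $t$, and satisfy $U_sU_s^*=\mathrm{Id}$ and $V_tV_t^*=\mathrm{Id}$.

Theorem 1 remains true, with two changes to the proof.

1. In the first part of Lemma 4, apply (1) to $\alpha(s)+U_sy$ and integrate against $\gamma_h$ on $\mathbb R^\ell$. The maps $U_s$ and $V_t$ send this measure to $\gamma_h$ on $\mathbb R^m$ and on $\mathbb R^n$.
2. After (7), the constants $\frac m2\mu_1(\Omega_1)\log(2\pi\tau)$ and $\frac n2\mu_2(\Omega_2)\log(2\pi\tau)$ cancel.

The case where $U$ or $V$ is the identity is [CM, Theorem 5.1].

**Finitely many functions of arbitrary sign** [CM, Theorem 1.6]. Let $\Omega_1,\Omega_2$ be finite, with common total mass $b$ and all weights at least $\theta>0$. Let $f_s,g_t:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ be Borel functions satisfying (1). Then (2) holds whenever both of its sides are defined.

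To see this, we may assume that all $\Lambda_0(g_t)>-\infty$ and all $\Lambda_0(f_s)<\infty$, since otherwise (2) is trivial. Following the truncation in [CM], put
$$f^N=\max(f,-N),\qquad g^N=\min(g,N),\qquad M=2Nb/\theta .$$
Then (1) holds for $\max(g^N,-M)$ and $f^N$. Indeed, if some value on the left has been raised to $-M$, the left side is at most $-M\theta+Nb=-Nb$, while the right side is at least $-Nb$.

After adding $M$ to all these functions, we can apply (7), which Section 3 proved for all families. This gives
$$\int\Lambda_\varepsilon(g^N_t)\,d\mu_2\le\int\Lambda_\varepsilon(f^N_s)\,d\mu_1\qquad(\varepsilon>0).$$
Let $N\to\infty$, using $e^{-g}\le e^{-g^N}\le e^{-g}+e^{-N}$ on the left and monotone convergence on the right. Letting $\varepsilon\downarrow0$ then gives (2).

## References

[BD] M. Boué and P. Dupuis, *A variational representation for certain functionals of Brownian motion*, Ann. Probab. 26 (1998), 1641–1659.

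[BG] S. G. Bobkov and F. Götze, *Exponential integrability and transportation cost related to logarithmic Sobolev inequalities*, J. Funct. Anal. 163 (1999), 1–28.

[BH] F. Barthe and N. Huet, *On Gaussian Brunn–Minkowski inequalities*, Studia Math. 191 (2009); arXiv:0804.0886.

[Bo] C. Borell, *Diffusion equations and geometric inequalities*, Potential Anal. 12 (2000), 49–71.

[CL] T. A. Courtade and J. Liu, *Euclidean forward-reverse Brascamp–Lieb inequalities: finiteness, structure and extremals*, J. Geom. Anal. 31 (2021); arXiv:1907.12723.

[CM] D. Cordero-Erausquin and B. Maurey, *Some extensions of the Prékopa–Leindler inequality using Borell's stochastic approach*, Studia Math. 238 (2017); arXiv:1512.05131.

[CV] C. Castaing and M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.

[HKS] D. Halikias, B. Klartag and B. A. Slomka, *Discrete variants of Brunn–Minkowski type inequalities*, arXiv:1911.04392.

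[LCCV] J. Liu, T. A. Courtade, P. Cuff and S. Verdú, *A forward-reverse Brascamp–Lieb inequality: entropic duality and Gaussian optimality*, Entropy 20 (2018), 418.

[Le] J. Lehec, *Short probabilistic proof of the Brascamp–Lieb and Barthe theorems*, Canad. Math. Bull. 57 (2014), 585–597.

[MMR] M. Madiman, J. Melbourne and C. Roberto, *Four function theorems through optimal transport and entropic analogs*, arXiv:2512.19003.

[T] M. Talagrand, *Transportation cost for Gaussian and other product measures*, Geom. Funct. Anal. 6 (1996), 587–600.

[Z] Y. Zhang, *On the heat semigroup approach to the geometric forward-reverse Brascamp–Lieb inequality*, arXiv:2503.13758.
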